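\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Interior points and star-centres on $\ell_p$]
{Interior points and star-centres\\ of numerical ranges on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

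\begin{abstract}
The paper settles the star-shapedness problem for numerical ranges on $\ell_p$, $1<p<\infty$, raised by M\"uller and Tomilov. We prove that the numerical range of every bounded operator on $\ell_p$ contains the interior of its closure. This strengthens their theorems on interior points and star-centres, needs no assumption on the essential numerical range, and implies that the numerical range is always simply connected. Star-shapedness, however, can fail: for every $p\ne2$ we construct a compact operator on $\ell_p$ whose numerical range has no star-centre. Counterexamples also exist on $\ell_p^n$ for all $n\ge5$, whereas every $2\times2$ matrix has a star-shaped numerical range.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By the Toeplitz--Hausdorff theorem, the numerical range of a Hilbert-space operator is convex. In particular, it is star-shaped, and it differs from its closure only by boundary points of the latter. On other Banach spaces convexity is lost, see \cite[Section~11]{BD}, and one would like to know which of its consequences remain. We study these two consequences on the complex spaces $\ell_p$, $1<p<\infty$. Here
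\[
W(T)=\{\ip{Tx}{J(x)}:\|x\|=1\},\qquad J(x)=(|x_j|^{p-2}x_j)_{j\ge1},
\]
and the essential numerical range $W_e(T)$ consists of the limits of $\ip{Tx_n}{J(x_n)}$ along weakly null sequences of unit vectors.

Special classes of operators were considered in \cite{FOR}, on attainment for compact operators, in \cite{AH}, on star-shapedness for finite-rank operators on weighted Hardy spaces, and in \cite{Mandal}, on convexity in dimension two. A general theory was developed by M\"uller and Tomilov \cite{MT}, whose work is our starting point. They proved that $W_e(T)$ is convex and consists of star-centres of $\overline{W(T)}$. They also proved that $\Int W_e(T)$ is contained in $W(T)$ and consists of star-centres of $W(T)$, see \cite[Theorems~3.8, 3.17, 3.18 and~3.20]{MT}. The last two statements are void when $W_e(T)$ has no interior, for instance for compact $T$. It was left open in \cite{MT} whether $W(T)$ is star-shaped for every operator on $\ell_p$, on $\ell_p^n$, or even on $\ell_p^2$.

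Our first main result, Theorem~\ref{thm:interior}, is that
\[
\Int\overline{W(T)}\subset W(T)\qquad\text{for every }T\in\mathcal L(\ell_p).
\]
Thus $W_e(T)$ may be replaced in the inclusion $\Int W_e(T)\subset W(T)$ by the whole of $\overline{W(T)}$, and no larger open set is possible. It follows that $W(T)$ is star-shaped as soon as the set of star-centres of its closure has an interior point, and that $W(T)$ is always simply connected.

Our second main result, Theorem~\ref{thm:compact}, shows that some hypothesis is indispensable for star-shapedness: \emph{for every $p\ne2$ there is a compact operator on $\ell_p$ whose numerical range is not star-shaped}. Its numerical range has a closure with exactly one star-centre, and that point fails to be a star-centre of the numerical range itself. The finite-dimensional question has a negative answer too. For $p\ne2$ there are counterexamples on $\ell_p^n$ whenever $n\ge5$, and for $n=4$ if $p\notin\{4/3,4\}$. For $n=2$ the answer is positive. This was previously established for triangular matrices in \cite[Proposition~2.8]{MT}.

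Section~\ref{sec:prelim} fixes the notation and recalls the filled-ellipse lemma of \cite{MT}.

Section~\ref{sec:finite} deals with matrices. We exhibit a star-centre in dimension two, describe a stable obstruction to star-shapedness, and show that the obstruction can be carried from one dimension to the next.

Section~\ref{sec:infinite} contains the two main theorems. The first is proved by studying a continuous argument of $\ip{Tx}{J(x)}$ when $0\notin W(T)$. The second follows by passing to a limit in the finite-dimensional construction.

Section~\ref{sec:ext} lists the cases that we have not decided. The matrices which start the construction are given in the appendix.

\section{Numerical ranges and disjointly supported vectors}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $1<p<\infty$, $1/p+1/q=1$ and $\ip xy=\sum_jx_j\overline{y_j}$. We write $(e_j)$ for the standard basis and $P_n$ for the projection onto the first $n$ coordinates. For an operator $T$ on $\ell_p$ or $\ell_p^n$, put
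\[
F_T(x):=\ip{Tx}{J(x)}
\]
for \emph{all} vectors $x$, so that $F_T(cx)=|c|^pF_T(x)$. The map $J:\ell_p\to\ell_q$ is norm continuous and weakly sequentially continuous \cite[Lemma~3.1]{MT}. Its inverse is the duality map of $\ell_q$, whence
\begin{equation}\label{eq:adjoint}
W(T^*)=\{\bar z:z\in W(T)\}.
\end{equation}

A point $c$ is a \emph{star-centre} of $E\subset\C$ if $[c,z]\subset E$ for all $z\in E$. We write $[0,1]E:=\{tz:0\le t\le1,\ z\in E\}$. Convergence of compact sets refers to the Hausdorff metric, in which $\overline{W(T)}$ and $\overline{W(S)}$ are at distance at most $\|T-S\|$.

\subsection{Filled ellipses}

Let $x,y$ be non-zero vectors with disjoint supports. For $0\le t\le1$ and $\phi\in\R$,
\begin{equation}\label{eq:ellipse}
F_T\bigl(t^{1/p}x+(1-t)^{1/p}e^{i\phi}y\bigr)
=m(t)+\beta(t)be^{i\phi}+\gamma(t)ce^{-i\phi},
\end{equation}
where $b=\ip{Ty}{J(x)}$, $c=\ip{Tx}{J(y)}$, $m(t)=tF_T(x)+(1-t)F_T(y)$, and
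\[
\beta(t)=t^{1/q}(1-t)^{1/p},\qquad \gamma(t)=t^{1/p}(1-t)^{1/q}.
\]
As $\phi$ varies, \eqref{eq:ellipse} traces a possibly degenerate ellipse $E_t$ with centre $m(t)$. The following observation and its proof come from \cite[Lemma~2.5]{MT}.

\begin{lemma}\label{lem:ellipse}
For every $t\in[0,1]$ one has $\conv E_t\subset\bigcup_{0\le s\le1}E_s$.
\end{lemma}

\begin{proof}
The curve $E_t$ has winding number $\pm1$ about each point of $(\conv E_t)\setminus E_t$. The homotopy $(E_s)_{t\le s\le1}$ contracts this curve to a point, so it passes through each such point.
\end{proof}

\section{Star-shapedness on finite-dimensional $\ell_p$-spaces}\label{sec:finite}

\subsection{A star-centre for $2\times2$ matrices}

The midpoint of the diagonal entries need not be a star-centre \cite[Proposition~2.10]{MT}. A suitably weighted mean always is.

\begin{theorem}\label{thm:two}
For every $T\in\mathcal L(\ell_p^2)$, the set $W(T)$ is star-shaped.
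\end{theorem}

\begin{proof}
Take $x=e_1$ and $y=e_2$ in \eqref{eq:ellipse}. By Lemma~\ref{lem:ellipse}, $W(T)=\bigcup_t\conv E_t$. The ellipses have their axes in fixed directions, namely
\[
E_t=m(t)+e^{i(\arg b+\arg c)/2}\{a_+(t)\cos\phi+ia_-(t)\sin\phi:\phi\in\R\},
\]
where $a_\pm:=|b|\beta\pm|c|\gamma$. Since $\beta/\gamma$ is monotone, there is $t_*\in[0,1]$ such that $a_-$ changes sign neither on $[0,t_*]$ nor on $[t_*,1]$. Both $\beta$ and $\gamma$, and hence $a_\pm$, solve
\[
f''(t)=-\frac{f(t)}{pq\,t^2(1-t)^2}.
\]
Thus $|a_\pm|$ are concave on each of the two intervals. For $s,t\in[0,1]$ and $t':=st+(1-s)t_*$, this gives $|a_\pm(t')|\ge s|a_\pm(t)|$. Therefore $sE_t+(1-s)m(t_*)\subset\conv E_{t'}$, and $m(t_*)$ is a star-centre.
\end{proof}

\subsection{Overhangs and pinned sets}

We now describe the obstruction behind our counterexamples. For a compact set $\Omega\subset\C$ and a real number $h\ne0$, put
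\[
\Omega_h:=\{z\in\Omega:\re z/h\ge1\},\qquad \Phi(z):=\im z/|\re z|.
\]

\begin{definition}
The \emph{upper tips} of $\Omega$ at $h$ are the points where $\Phi|_{\Omega_h}$ is maximal. We say that $\Omega$ has an \emph{upper overhang} at $h$ if $\Omega_h\ne\varnothing$ and no upper tip has real part $h$. The \emph{slope} of the overhang is the common value of $\im z/\re z$ at the tips. Lower tips and overhangs are defined with minima in place of maxima.

The set $\Omega$ is \emph{pinned} at $(h_1,h_2,h_3)$ if it has upper overhangs at $h_1,h_2$ and a lower overhang at $h_3$, whose respective slopes satisfy
\[
\sigma_1<\sigma_3<\sigma_2.
\]
A number $\lambda>1$ is a \emph{margin} if $\re\mu/h_j>\lambda$ for every upper tip $\mu$ at $h_j$, $j=1,2$.
\end{definition}

By compactness, every pinned set has a margin. Overhangs will be detected by the following immediate test: if $\mu\in\Omega$, $\re\mu/h>1$, and all points of $\Omega$ with real part $h$ lie strictly below (above) the line $\R\mu$, then $\Omega$ has an upper (lower) overhang at $h$.

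\begin{lemma}\label{lem:pinned}
Let $\Omega$ be pinned at $(h_1,h_2,h_3)$ with margin $\lambda$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the same holds for every compact set sufficiently close to $\Omega$;
\item $\Omega$ is not star-shaped, and $0$ is the only star-centre of $[0,1]\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Omega^k\to\Omega$. A tip of $\Omega$ at $h_j$ lies in the open half-plane $\re z/h_j>1$, so it is a limit of points of $\Omega^k_{h_j}$. Hence every limit point of tips of the sets $\Omega^k$ is a tip of $\Omega$. All the required strict inequalities therefore persist.

(ii) Let $c$ be a star-centre of $\Omega$ or of $[0,1]\Omega$, and let $\mu$ be an upper tip at $h_1$. The points of $[c,\mu]$ near $\mu$ belong to $([0,1]\Omega)_{h_1}$, and so they lie on or below $\R\mu$. The same is then true of $c$. Treating $h_2$ and $h_3$ likewise, we get
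\[
\sigma_3\re c\le\im c\le\min\{\sigma_1\re c,\ \sigma_2\re c\},
\]
which forces $c=0$. Finally, the point of $[0,\mu]$ with real part $h_1$ is not in $\Omega$, since otherwise it would be a tip.
\end{proof}

\begin{proposition}\label{prop:base}
Let $p>2$. Put $n=4$ if $p\ne4$, and $n=5$ if $p=4$. Then there is $A\in\mathcal L(\ell_p^n)$ such that $W(A)$ is pinned.
\end{proposition}

The proof is computational and occupies Appendix~\ref{app}.

\subsection{Adding a coordinate}

Since $W(A\oplus0)=[0,1]W(A)$, padding by zeros destroys all overhangs, cf.\ \cite[Remark~2.11]{MT}. The next lemma restores them by an arbitrarily small perturbation. Its proof uses the standard first-order analysis of perturbed maxima, as in \cite{Danskin}.

\begin{lemma}\label{lem:extend}
Let $p>2$ and $A\in\mathcal L(\ell_p^n)$, and let $W(A)$ be pinned at $(h_1,h_2,h_3)$ with margin $\lambda$. Then arbitrarily close to $A\oplus0$ there is $A'\in\mathcal L(\ell_p^{n+1})$ such that $W(A')$ is pinned at $(h_1,h_2,h_3')$, for some $h_3'$, with the same margin $\lambda$.
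\end{lemma}

\begin{proof}
We first make the lower tip unique. For $t\in\R^n$, passing from $A$ to $A+i\diag(t)$ does not change $\re F_A$. The function
\[
t\mapsto\min\Bigl\{\frac{\im F_A(x)+\sum_kt_k|x_k|^p}{|\re F_A(x)|}:\ \|x\|=1,\ \re F_A(x)/h_3\ge1\Bigr\}
\]
is concave, and hence differentiable at points arbitrarily close to $0$. At such a point its gradient equals $(|x_k|^p/|\re F_A(x)|)_k$ for every minimiser $x$. Summing over $k$ shows that $\re F_A(x)$, and then each $|x_k|$, does not depend on the minimiser. By Lemma~\ref{lem:pinned}(i), we may thus assume that $W(A)$ has a single lower tip $\mu$ at $h_3$, and that there are $k$ and $a>0$ with $|x_k|=a$ for all unit vectors satisfying $F_A(x)=\mu$.

Fix $M>0$ with
\begin{equation}\label{eq:M}
2^{-p}+M(2^{-1}-2^{1-p})>1.
\end{equation}
Write vectors of $\ell_p^{n+1}$ as $\xi=(x,w)$ with $w\in\C$. For a small $\rho>0$, let $B$ be the matrix, with three non-zero entries, for which
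\[
F_B(\xi)=-i|w|^p+\frac{M}{\sigma_3+i}\bigl(\rho^{p-1}|x_k|^{p-2}w\overline{x_k}-\rho|w|^{p-2}x_k\overline w\bigr).
\]
Put $A_\alpha:=(A\oplus0)+\alpha B$ for $\alpha>0$, and
\[
h_1':=h_1,\qquad h_2':=h_2,\qquad h_3':=\frac{\re\mu}{1+(a\rho)^p}.
\]
We take $\rho$ so small that $h_3'/h_3>1$.

Fix $j$, and let $s=1$ if $j\le2$ and $s=-1$ if $j=3$. Let $m$ be the maximum of $s\Phi$ on $W(A)_{h_j}$. By the overhang property and compactness, there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:collar}
s\Phi(F_A(x))\le m\quad\text{whenever }\|x\|\le1\text{ and }\re F_A(x)/h_j'\ge1-\delta.
\end{equation}
Let $\mathcal M_j$ be the set of unit vectors $(x,w)$ with $\re F_A(x)/h_j'\ge1$ and $s\Phi(F_A(x))=m$. For such a vector, $F_A(x)$ is $1-|w|^p$ times a tip of $W(A)$ at $h_j$. Denote by $\Psi(\xi)$ the derivative of $s\Phi(F_{A_\alpha}(\xi))$ at $\alpha=0$. It is continuous where $\re F_A(x)\ne0$, and
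\begin{equation}\label{eq:Psi}
\Psi(\xi)=-s\,\frac{\re\bigl((\sigma_j+i)F_B(\xi)\bigr)}{|\re F_A(x)|}\qquad(\xi\in\mathcal M_j).
\end{equation}

For small $\alpha$ the set $W(A_\alpha)_{h_j'}$ is non-empty. Let $\xi_\alpha=(x_\alpha,w_\alpha)$ be any unit vectors such that $F_{A_\alpha}(\xi_\alpha)$ maximises $s\Phi$ on this set, and let $\xi=(x,w)$ be a limit point of $\xi_\alpha$ as $\alpha\to0$. If $\xi'=(x',w')\in\mathcal M_j$ and $\re F_A(x')/h_j'>1$, then $\xi'$ is a competitor for small $\alpha$, so
\[
m+\alpha\Psi(\xi')\le s\Phi(F_A(x_\alpha))+\alpha\Psi(\xi_\alpha)+O(\alpha^2).
\]
In view of \eqref{eq:collar}, it follows that
\begin{equation}\label{eq:select}
\xi\in\mathcal M_j\qquad\text{and}\qquad\Psi(\xi)\ge\Psi(\xi').
\end{equation}

For $j=1,2$, choose $\xi'$ with $w'=0$, so that $\Psi(\xi')=0$. Then \eqref{eq:Psi} and \eqref{eq:select} give $|w|^p\le C\rho$, with $C$ independent of $\rho\le1$. We now fix $\rho$ so small that this implies $\re F_A(x)/h_j>\lambda$.

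For $j=3$, write $w=y\rho e^{i\phi}x_k$ with $y\ge0$. On $\mathcal M_3$ we have $|x_k|=a\|x\|$, and hence
\[
\re F_A(x)=\frac{\re\mu}{1+(a\rho y)^p},\qquad
\Psi(\xi)=\frac{(a\rho)^p}{|\re\mu|}\bigl(y^p+M(y-y^{p-1})\cos\phi\bigr).
\]
Choose $\xi'$ with parameters $y=1/2$ and $\phi=0$. By \eqref{eq:M} and \eqref{eq:select}, the limit point $\xi$ has $y\ne1$, that is, $\re F_A(x)\ne h_3'$.

Thus, for small $\alpha$, the set $W(A_\alpha)$ has the three overhangs and the margin $\lambda$. By \eqref{eq:select} their slopes tend to $\sigma_1,\sigma_2,\sigma_3$. So $A':=A_\alpha$ is as required.
\end{proof}

Combining Proposition~\ref{prop:base} with Lemmas~\ref{lem:extend} and~\ref{lem:pinned}(ii), and using \eqref{eq:adjoint} when $p<2$, we obtain the following.

\begin{theorem}\label{thm:finite}
Let $p\ne2$. Suppose that $n\ge5$, or that $n=4$ and $p\notin\{4/3,4\}$. Then there is $A\in\mathcal L(\ell_p^n)$ such that $W(A)$ is not star-shaped.
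\end{theorem}

\section{Interior points and star-shapedness on $\ell_p$}\label{sec:infinite}

\subsection{A continuous argument}

In this subsection $T\in\mathcal L(\ell_p)$ and $0\notin W(T)$, so that $F:=F_T$ has no zeros on $\ell_p\setminus\{0\}$. This space is simply connected and locally path-connected. Hence there is a continuous function $\Theta:\ell_p\setminus\{0\}\to\R$ with
\[
F(x)=|F(x)|e^{i\Theta(x)}.
\]
Since $\C\setminus\{0\}$ is connected, $\Theta(cx)=\Theta(x)$ for all $c\ne0$.

\begin{lemma}\label{lem:disjoint}
If $x,y\ne0$ have disjoint supports, then $|\Theta(x)-\Theta(y)|<\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ellipse}, no set $\conv E_t$ contains $0$. So the linear homotopy from the path $t\mapsto F(t^{1/p}x+(1-t)^{1/p}y)$ to the segment $t\mapsto m(t)$ avoids $0$, and it fixes the endpoints. Along a segment avoiding $0$, the argument changes by less than $\pi$.
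\end{proof}

For vectors of infinite support, approximation gives only a non-strict inequality in the limit. The key step is that the strict inequality survives when the second vector is a basis vector.

\begin{proposition}\label{prop:strict}
For every $x\ne0$, one has $|\Theta(x)-\Theta(e_j)|<\pi$ for all but finitely many $j$.
\end{proposition}

\begin{proof}
Suppose not. Conjugating the entries of $T$ and $x$ if necessary, and multiplying $T$ by a unimodular scalar, we may assume that $\Theta(x)=\pi$ and $\Theta(e_j)\le0$ for all $j$ in an infinite set $I$. If $y\ne0$ has finite support, then Lemma~\ref{lem:disjoint} gives $\Theta(y)<\pi+\Theta(e_j)$ for large $j\in I$. By density, $\Theta\le\pi$ everywhere, and letting $y\to x$ shows that $\Theta(e_j)\to0$ along $I$. Consequently, there is $\delta>0$ with $\im F(y)\ge0$ for $\|y-x\|\le2\delta$, while $\im F(e_j)\le0$ for large $j\in I$.

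Fix $L>1$ with $1+L+L^{p-1}<L^p$. Choose $j\in I$ such that $d:=\im F(e_j)\le0$ and $r_0:=|x_j|<\delta/L^2$. Varying the $j$th coordinate of $x$, we obtain a function of the form
\[
g(u):=\im F\bigl(x+(u-x_j)e_j\bigr)=g_0+d|u|^p+\re\bigl(bu+c|u|^{p-2}u\bigr),
\]
where $g_0\in\R$ and $b,c\in\C$. Put $\omega(r):=br+cr^{p-1}$. Then
\[
\min_{|u|=r}g(u)=g_0+dr^p-|\omega(r)|.
\]
This minimum is non-negative for $r\le\delta$, and it vanishes at $r_0$ because $g(x_j)=0$. Hence
\begin{equation}\label{eq:omega}
|\omega(r)|\le|\omega(r_0)|+d(r^p-r_0^p)\le|\omega(r_0)|\qquad(r_0\le r\le\delta).
\end{equation}
On the other hand,
\[
L^p\omega(r_0)=(L+L^{p-1})\omega(Lr_0)-\omega(L^2r_0).
\]
The choice of $L$ now forces $\omega(r_0)=0$. By \eqref{eq:omega}, $d=0$ and $\omega$ vanishes on $[r_0,\delta]$, hence everywhere. Thus $g\equiv0$.

So $F$ is real on $x+\C e_j$. This set does not contain $0$, since $\Theta(x)\ne\Theta(e_j)$. By connectedness, $\Theta=\pi$ on it. But then $\Theta(e_j)=\lim_{u\to\infty}\Theta(u^{-1}x+e_j)=\pi$, a contradiction.
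\end{proof}

\subsection{The interior of the closure}

We are ready for the first main result.

\begin{theorem}\label{thm:interior}
Let $1<p<\infty$ and $T\in\mathcal L(\ell_p)$. Then
\[
\Int\overline{W(T)}\subset W(T).
\]
\end{theorem}

\begin{proof}
Otherwise, after a translation, $0\in\Int\overline{W(T)}$ and $0\notin W(T)$. Let $F$ and $\Theta$ be as above. The sequence $(\Theta(e_j))$ is bounded by Lemma~\ref{lem:disjoint}, and after a rotation we may assume that $0$ is one of its limit points. Proposition~\ref{prop:strict} then gives $|\Theta|\le\pi$. It suffices to show that $\Theta$ attains both values $\pi$ and $-\pi$, because the same proposition would then give both $\Theta(e_j)>0$ and $\Theta(e_j)<0$ for large $j$.

Choose $\delta>0$ with $-\delta\in\Int\overline{W(T)}$. There are unit vectors $x_n$ with $F(x_n)\to-\delta$ and $\im F(x_n)>0$, so $\Theta(x_n)\to\pi$. Approaching $-\delta$ from below, we see also that $\inf\Theta=-\pi$. Apply Lemma~\ref{lem:disjoint} to finitely supported vectors at which $\Theta$ is close to $\pi$ and to $-\pi$. This yields
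\begin{equation}\label{eq:tails}
\sup\{|\Theta(z)|:z\ne0,\ P_kz=0\}\to0\qquad(k\to\infty).
\end{equation}

Passing to a subsequence, let $x_n\to x$ weakly. Choose $k_n\to\infty$ so slowly that $y_n:=P_{k_n}x_n\to x$ in norm, and put $z_n:=x_n-y_n$. Both $(z_n)$ and $(J(z_n))$ are weakly null, so $\ip{Tz_n}{J(y_n)}\to0$ and $\ip{Ty_n}{J(z_n)}\to0$. Therefore
\[
F(y_n+tz_n)=F(x)+t^pF(z_n)+o(1)
\]
uniformly in $t\in[0,1]$. Taking $t=1$, we find that $F(z_n)\to\kappa:=-\delta-F(x)$, and $\kappa\ge0$ by \eqref{eq:tails}. Thus
\[
F(y_n+tz_n)\to-\delta-(1-t^p)\kappa\le-\delta
\]
uniformly in $t$. In particular, $x\ne0$ and $\Theta(x)\in\{-\pi,\pi\}$. For large $n$ the path $t\mapsto F(y_n+tz_n)$ stays in the open left half-plane, so $|\Theta(y_n)-\Theta(x_n)|<\pi$. Since $\Theta(y_n)\to\Theta(x)$ and $\Theta(x_n)\to\pi$, we conclude that $\Theta(x)=\pi$. The value $-\pi$ is attained by the symmetric argument.
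\end{proof}

Let $Z(T)$ denote the set of all star-centres of $\overline{W(T)}$. By \cite[Theorem~3.18]{MT}, it contains the non-empty set $W_e(T)$. Part (i) below therefore contains \cite[Theorem~3.20]{MT}.

\begin{corollary}\label{cor:centres}
Let $T\in\mathcal L(\ell_p)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every point of $\Int Z(T)$ is a star-centre of $W(T)$;
\item if $\lambda\in Z(T)$ and $\mu\in\Int\overline{W(T)}$, then $(\lambda,\mu]\subset W(T)$;
\item $W(T)$ is simply connected.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets $(1-t)\Int Z(T)+t\mu$, for $\mu\in W(T)$ and $0\le t<1$, are open subsets of $\overline{W(T)}$. So are the sets $(1-t)\lambda+t\Int\overline{W(T)}$, for $\lambda\in Z(T)$ and $0<t\le1$. Thus (i) and (ii) follow from Theorem~\ref{thm:interior}.

For (iii), note that $W(T)$ is path-connected, being a continuous image of the unit sphere. Let $K$ be the trace of a loop in $W(T)$, and let $\widehat K$ be the union of $K$ with the bounded components of $\C\setminus K$. Since $\overline{W(T)}$ is compact and star-shaped, these components lie in $\overline{W(T)}$. They are open, so $\widehat K\subset W(T)$. The continuum $\widehat K$ is locally connected: to join two nearby points, take the segment between them and replace the part between its first and last points in $K$, if any, by a small arc of the Peano continuum $K$. A locally connected plane continuum with connected complement is an absolute retract \cite[Chapter~V]{Borsuk}. Hence the loop contracts in $\widehat K$.
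\end{proof}

Proposition~\ref{prop:strict} also produces star-centres directly from the diagonal entries $d_j:=F_T(e_j)$.

\begin{corollary}\label{cor:diagonal}
Let $T\in\mathcal L(\ell_p)$. Every point of $\bigcap_{n}\conv\{d_j:j\ge n\}$ is a star-centre of $W(T)$. In particular, $W(T)$ is star-shaped if some diagonal entry is repeated infinitely often.
\end{corollary}

\begin{proof}
Let $\lambda$ be such a point, let $\mu=F_T(x)$ with $\|x\|=1$, and suppose that a point of $[\lambda,\mu]$ is missing from $W(T)$. We may assume that the missing point is $0$, that $\lambda\le0<\mu$, and that $\Theta(x)=0$. By Proposition~\ref{prop:strict} and Lemma~\ref{lem:disjoint}, $\lambda$ is a convex combination of finitely many non-zero numbers $d_j$ whose arguments lie in a subinterval of $(-\pi,\pi)$ of length less than $\pi$. This contradicts $\lambda\le0$.
\end{proof}

\subsection{A compact operator without star-centres}

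By Corollary~\ref{cor:centres}(i), a counterexample to star-shapedness must satisfy $\Int Z(T)=\varnothing$. We obtain one by iterating Lemma~\ref{lem:extend}.

\begin{theorem}\label{thm:compact}
Let $1<p<\infty$ and $p\ne2$. There is a compact operator $T$ on $\ell_p$ such that $Z(T)=\{0\}$ and $W(T)$ is not star-shaped.
\end{theorem}

\begin{proof}
By \eqref{eq:adjoint} we may assume that $p>2$. If compact operators $T^k$ converge in norm to $T$ and $x^k\to x$ weakly, then
\begin{equation}\label{eq:weak}
F_{T^k}(x^k)\to F_T(x).
\end{equation}
The unit ball is weakly compact and metrisable, and the sphere is weakly dense in it. Hence $\overline{W(T)}=\{F_T(x):\|x\|\le1\}$ for compact $T$.

Fix $h_1$ and a margin $\lambda$ for the matrix in Proposition~\ref{prop:base}. For compact $T$, let $\mathcal M(T)$ be the set of all $x$ with $\|x\|\le1$ such that $F_T(x)$ is an upper tip of $\overline{W(T)}$ at $h_1$. Suppose that $A\in\mathcal L(\ell_p^n)$ has a pinned numerical range with these $h_1$ and $\lambda$. We claim that every compact $T$ sufficiently close to $S:=A\oplus0\in\mathcal L(\ell_p)$ has the following properties:
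\begin{itemize}
\item[$(\mathrm a_n)$] $|c|<1/n$ for all $c\in Z(T)$;
\item[$(\mathrm b_n)$] $\mathcal M(T)\ne\varnothing$, and $\re F_T(x)/h_1>\lambda\|P_nx\|^p$ for all $x\in\mathcal M(T)$.
\end{itemize}
Indeed, let $T^k\to S$. A limit of points $c_k\in Z(T^k)$ is a star-centre of $W(S)=[0,1]W(A)$, and so equals $0$ by Lemma~\ref{lem:pinned}(ii). This proves $(\mathrm a_n)$. Next, an upper tip of $W(A)$ at $h_1$ is a limit of points of $(\overline{W(T^k)})_{h_1}$. Thus $\mathcal M(T^k)\ne\varnothing$ for large $k$ and, by \eqref{eq:weak}, every weak limit point $x$ of vectors $x^k\in\mathcal M(T^k)$ belongs to $\mathcal M(S)$. Then $F_S(x)$ is $\|P_nx\|^p$ times an upper tip of $W(A)$, so $\re F_S(x)/h_1>\lambda\|P_nx\|^p$. Since $P_n$ has finite rank, another use of \eqref{eq:weak} gives $(\mathrm b_n)$.

Starting from Proposition~\ref{prop:base}, we now choose matrices $A_n\in\mathcal L(\ell_p^n)$ of this kind and nested closed balls $\mathcal B_n$ of compact operators. The ball $\mathcal B_n$ has centre $A_n\oplus0$ and positive radius less than $1/n$, and all its elements satisfy $(\mathrm a_n)$ and $(\mathrm b_n)$. The induction can be continued because Lemma~\ref{lem:extend} places $A_{n+1}\oplus0$ in the interior of $\mathcal B_n$. Let $T$ be the common point of the balls. Then $Z(T)=\{0\}$, $\mathcal M(T)\ne\varnothing$, and
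\begin{equation}\label{eq:limit}
\re F_T(x)/h_1\ge\lambda\|x\|^p\qquad(x\in\mathcal M(T)).
\end{equation}

A star-centre of $W(T)$ is also a star-centre of its closure, so $0$ is the only candidate. If $x\in\mathcal M(T)$, then $\mu:=F_T(x/\|x\|)$ is an upper tip of $\overline{W(T)}$ lying in $W(T)$. Let $z$ be the point of $[0,\mu]$ with real part $h_1$. A unit vector $y$ with $F_T(y)=z$ would belong to $\mathcal M(T)$, and \eqref{eq:limit} would give $1\ge\lambda$. Hence $z\notin W(T)$, and $0$ is not a star-centre.
\end{proof}

\section{Possible extensions}\label{sec:ext}

Two borderline cases are not decided here. First, $W(T)$ is star-shaped when $W_e(T)$ has interior, and it need not be when $W_e(T)$ is a point. Suppose that $W_e(T)$ is a non-degenerate segment and that $\lambda$ lies in its relative interior. Theorem~\ref{thm:interior}, applied to the triangle with base $W_e(T)$ and vertex $\mu$, gives $(\lambda,\mu]\subset W(T)$ for every $\mu\in W(T)$ off the line containing $W_e(T)$. We have not determined whether star-shapedness can fail because of this one line.

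Secondly, Theorems~\ref{thm:two} and~\ref{thm:finite} leave open the dimension $n=3$, and the dimension $n=4$ for $p\in\{4/3,4\}$.

\appendix

\section{Construction of pinned numerical ranges}\label{app}

This appendix proves Proposition~\ref{prop:base}. Throughout, $p>2$, and $c,C$ denote positive constants, independent of the vectors and of the small parameter $r$.

\subsection{Two-point estimates}

For $a,b\in\C$ write $a\cdot b:=\re(a\bar b)$ and $\tilde a:=|a|^{p-2}a$. For $v\in\C^2$ put $\tilde v:=(\tilde v_1,\tilde v_2)$ and
\[
\|v\|^p:=\frac{|v_1|^p+|v_2|^p}2,\quad v_\pm:=\frac{v_1\pm v_2}2,\quad
\tilde v_\pm:=\frac{\tilde v_1\pm\tilde v_2}2,\quad g_\pm(v):=v_\pm\cdot\tilde v_\pm.
\]
Then $|v_\pm|\le\|v\|$ and $g_+(v)+g_-(v)=\|v\|^p$. Changing the sign of $v_2$ interchanges the two signs.

\begin{lemma}\label{lem:twopoint}
Let $\|v\|=1$ in \textup{(i)} and \textup{(ii)}.
\begin{enumerate}[label=\textup{(\roman*)}]
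\item $g_\pm(v)\ge0$, $\ |v_\pm|+|\tilde v_\pm|\le Cg_\pm(v)^{1/2}$, and $|v_\pm-\tilde v_\pm|\le Cg_\mp(v)$.
\item If $p\ge4$ and $0\le(p-1)\gamma\le\beta$, then
\[
|\beta v_\pm-\gamma\tilde v_\pm|\le(\beta-\gamma)\bigl(1-\tfrac12g_\mp(v)\bigr).
\]
\item Let $D(y):=\max_{\|v\|=y}|v_\pm-\tilde v_\pm|$. There are $0<y_1<y_2$ with $D(y_1)>D(y_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $|v_1|^p=1+t$, $|v_2|^p=1-t$, and
\[
M:=\frac{|v_1|^{p-2}+|v_2|^{p-2}}2,\quad \Delta:=\frac{|v_1|^{p-2}-|v_2|^{p-2}}2,\quad N:=\frac{|v_1|^2+|v_2|^2}2.
\]
Then $\tilde v_\pm=Mv_\pm+\Delta v_\mp$, so
\[
g_\pm(v)=M|v_\pm|^2+\theta,\qquad \theta:=\tfrac14\Delta(|v_1|^2-|v_2|^2)\ge0.
\]
The assertions follow because $\frac12\le M\le1$, $1-M\le Ct^2$, $|\Delta|\le C|t|$, and $|t|\le C\bigl||v_1|-|v_2|\bigr|\le2C\min\{|v_+|,|v_-|\}$.

(ii) Put $a:=2/p\le1/2$. The numbers $N$ and $M$ are the even parts of $(1+t)^a$ and $(1+t)^{1-a}$. For even $k\ge2$ one has $\binom ak\le\binom{1-a}k$, so $N\le M$. Adding the formulas for $g_\pm$ gives $2\theta=1-MN$. Since $|v_-|^2\le N$,
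\[
g_-(v)-|v_-|^2\ge\tfrac12(1-MN)-(1-M)N\ge\tfrac12(1-N)^2\ge0.
\]
We claim that $|\beta v_--\gamma\tilde v_-|^2\le(\beta-\gamma)^2g_-(v)$. This suffices, as $\sqrt{1-g_+}\le1-g_+/2$. For fixed $|v_1|,|v_2|$, both sides are affine in the cosine of the angle between $v_1$ and $v_2$. So we may take $v$ real, and $v_1\ne v_2$. Then
\[
1\le\frac{g_-(v)}{v_-^2}=\frac{\tilde v_-}{v_-}=(p-1)\int_0^1|sv_1+(1-s)v_2|^{p-2}\,ds\le(p-1)M\le p-1.
\]
Hence $|\beta v_--\gamma\tilde v_-|\le(\beta-\gamma)|v_-|$, and the claim follows.

(iii) If $\|v\|^p=y^p\le1/2$, then $|v_j|\le1$. The function $s^{1/p}-s^{1/q}$ is concave on $[0,1]$, so
\[
|v_\pm-\tilde v_\pm|\le\tfrac12\sum_j(|v_j|-|v_j|^{p-1})\le y-y^{p-1},
\]
with equality for $v=(y,\pm y)$. The derivative of $y-y^{p-1}$ at $2^{-1/p}$ is negative, since $2^{(p-2)/p}\le1+(p-2)/p<p-1$.
\end{proof}

\subsection{Reduction to two real forms}

Let $X$ be an $\ell_p$-sum of copies of $\C^2$, normed as above, and of $\C$. It is isometric to some $\ell_p^n$. On a block $\C^2$, the functional $J(v)$ acts by $u\mapsto u_+\overline{\tilde v_+}+u_-\overline{\tilde v_-}$. The functions $H$ below are real combinations of $p$th powers of the block norms, so $H=F_Q$ for a real diagonal $Q$. The functions $G$ are real combinations of terms such as $u_\pm\cdot\tilde v_\pm$, so $G=\re F_S$ for some $S\in\mathcal L(X)$. It is enough to arrange that
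\[
\Omega:=\{H(\xi)+iG(\xi):\xi\in X,\ \|\xi\|=1\}
\]
is pinned. Indeed, the image of $W(Q+i\tau S)$ under $x+iy\mapsto x+iy/\tau$ tends to $\Omega$ as $\tau\downarrow0$. It is therefore pinned for small $\tau$ by Lemma~\ref{lem:pinned}(i), and vertical scaling preserves this property. It also suffices to find a pinned translate of $\Omega$, since a translation can be absorbed into $Q$ and $S$.

\subsection{The case $p\ne4$}

Put
\[
\varphi_{\beta,\gamma}(y):=\max_{\|v\|=y}\bigl(g_\pm(v)+|\beta v_\mp-\gamma\tilde v_\mp|\bigr).
\]
By a \emph{quotient} of a function $\varphi$ we mean a number $(\varphi(y')-\varphi(y))/(y'^p-y^p)$ with $0<y<y'$. The quotients of $\varphi_{1,0}$ are positive. By Lemma~\ref{lem:twopoint}(iii), $\varphi_{\beta,\beta}$ has a quotient tending to $-\infty$ as $\beta\to\infty$.

We choose $\beta_2,\gamma_2$, a quotient $a_2$ of $\varphi_{\beta_2,\gamma_2}$ and a quotient $a_3$ of $\varphi_{1,0}$ such that $a_2<1-a_3$. If $p<4$, fix any $a_3$ and take $\beta_2=\gamma_2$ large. If $p>4$, take $\beta_2=1$ and $\gamma_2=0$. In this case Lemma~\ref{lem:twopoint}(ii) shows that $\varphi_{1,0}(y)=y$ for $y^{p-1}\le1/2$. So there are quotients arbitrarily close to $2/p$, and we may take $a_2=a_3<1/2$.

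Consider the affine functions
\[
L_1(t)=1-t+a_1t,\qquad L_2(t)=a_2(1-t)+t,\qquad L_3(t)=(1-a_3)(1-t),
\]
where $a_1$ is still to be chosen. Fix a small $t_0\in(0,1)$ and $s_0$ with $L_2(t_0)<s_0<L_3(t_0)$. Then fix $\beta_1>0$ and a quotient $a_1$ of $\varphi_{\beta_1,\beta_1}$ with $L_1(t_0)<s_0$.

Let $r\to0$. Put $\e:=r$ if $p<4$, and $\e:=r^{p-1}$ if $p>4$. Put also $\rho:=(\beta_1\e)^{1/(p-1)}$, so that $r=O(\rho)$. For $(u,v)\in\C^2\oplus_p\C^2$, define $H:=\|v\|^p$ and $G:=g_+(u)+g_-(v)+G_1+G_2$, where
\[
G_1:=\beta_1(\e^{p-1}v_+\cdot\tilde u_+-\e\,u_+\cdot\tilde v_+),\qquad
G_2:=\beta_2r^{p-1}u_-\cdot\tilde v_--\gamma_2r\,v_-\cdot\tilde u_-.
\]
We claim that, for each fixed $y>0$,
\begin{align}
\max\{G:\|u\|=1,\ \|v\|=y\e\}&=1+\e^p(\varphi_{\beta_1,\beta_1}(y)+o(1)),\label{eq:s1}\\
\max\{G:\|v\|=1,\ \|u\|=yr\}&=1+r^p(\varphi_{\beta_2,\gamma_2}(y)+o(1)),\label{eq:s2}\\
\max\{1+\|u\|^p-G:\|v\|=1,\ \|u\|=y\rho\}&=1+\rho^p(\varphi_{1,0}(y)+o(1)).\label{eq:s3}
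\end{align}
The lower bound in \eqref{eq:s2} is obtained with $v=e^{i\phi}(1,-1)$ and a suitable $\phi$. For the upper bound, replace $\tilde v_-$ by $v_-$ in $G_2$ and use Lemma~\ref{lem:twopoint}(i). This gives
\[
G\le1+r^p\varphi_{\beta_2,\gamma_2}(y)-(1-Cr^p)g_+(v)+C\e r\,g_+(v)^{1/2}.
\]
The last two terms together are at most $C(\e r)^2=o(r^p)$.

The proof of \eqref{eq:s1} is the same, with $u,v$ and the signs interchanged. There $|G_2|\le C(\gamma_2r\e+(r\e)^{p-1})g_-(u)^{1/2}$. The square of this coefficient is $o(\e^p)$, since either $\e=r$ and $p<4$, or $\gamma_2=0$. In \eqref{eq:s3} the function to be maximised is
\[
1-g_-(v)+g_-(u)+\rho^{p-1}u_+\cdot\tilde v_++O(\rho^{p(p-1)})+O(\rho^p)g_-(v)^{1/2},
\]
and the same argument applies, with $v=e^{i\phi}(1,1)$ for the lower bound.

For $j=1,2,3$, the values $y<y'$ defining $a_j$ determine two vertical sections of $\Omega$, through the constraints in \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} respectively. By these formulas, the line through the highest points of the two sections (the lowest points if $j=3$) converges to the graph of $L_j$. So for small $r$ the point $z_0:=t_0+is_0$ lies strictly above the first two lines and strictly below the third. By the test preceding Lemma~\ref{lem:pinned}, the set $\Omega-z_0$ has two upper overhangs and one lower overhang, at the sections given by $y'$.

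The abscissae of these sections of $\Omega$ tend to $0$, $1$ and $1$, and $G\to g_+(u)+g_-(v)$ uniformly on the unit sphere. Hence the tips tend to $i-z_0$, $1+i-z_0$ and $1-z_0$, and
\[
\sigma_1\to\frac{s_0-1}{t_0},\qquad \sigma_3\to\frac{-s_0}{1-t_0},\qquad \sigma_2\to\frac{1-s_0}{1-t_0}.
\]
Since $s_0<L_3(t_0)<1-t_0$, these limits are strictly increasing. Thus $\Omega-z_0$ is pinned for small $r$.

\subsection{The case $p=4$}

Both choices made above are borderline when $p=4$, and we use a fifth coordinate. Let $y_1<y_2$ be as in Lemma~\ref{lem:twopoint}(iii). Fix $B$ so large that the continuous function
\[
\psi(y):=\max_{\|v\|=y}\bigl(g_+(v)+y^4+B|v_+-\tilde v_+|\bigr)
\]
satisfies $\psi(y_1)>\psi(y_2)$. Let $r\to0$, and put
\[
\gamma:=r^{9/4},\qquad\eta:=r^{11/4},\qquad\nu:=r^{13/8},\qquad\e:=(2+\gamma)r^3.
\]
With $a\ll b$ meaning $a=o(b)$, we have
\begin{equation}\label{eq:scales}
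r^4\ll\eta\ll\nu^4/r^4\ll\gamma\ll r^2,\qquad r^6\ll\gamma\eta,\qquad\gamma r^4\ll\eta\nu^2.
\end{equation}
For $\xi=(u,v,w)\in\C^2\oplus_4\C^2\oplus_4\C$, define
\begin{align*}
H&:=|w|^4-\|v\|^4-\tfrac34\|\xi\|^4,\\
G&:=G_0-\eta\bigl(g_+(v)+\|v\|^4\bigr)+G_1+G_2+G_3,
\end{align*}
where
\begin{align*}
G_0&:=g_+(u)-(\tfrac12-\tfrac\gamma4)\|u\|^4,&
G_1&:=\e^3w\cdot\tilde u_+-\e\,u_+\cdot\tilde w,\\
G_2&:=(2+2\gamma)r^3u_-\cdot\tilde v_--\gamma r\,v_-\cdot\tilde u_-,&
G_3&:=B\eta(\nu^3v_+\cdot\tilde w-\nu\,w\cdot\tilde v_+).
\end{align*}

We begin with two estimates. The functions
\[
f_2(x):=-(\tfrac12-\tfrac\gamma4)x^4+(2+2\gamma)x-\gamma x^3,\qquad
f_3(x):=-(\tfrac12+\tfrac\gamma4)x^4+(2+\gamma)x
\]
satisfy $f_j'(1)=0$ and $f_j''(x)\le-3x^2$ for $x\ge0$. Hence $f_j(x)\le f_j(1)-c(x^4-1)^2$ on $[0,2]$. Let $u=rx\hat u$, where $\|\hat u\|=1$, $x\ge0$ and $x^4\le1+\gamma/4$, and put $\zeta_\pm:=g_\pm(\hat u)$. In this range
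\[
x^4-(1+\gamma)x+\tfrac\gamma2x^3\le-\tfrac18\gamma x,\qquad x^4-(1+\tfrac\gamma2)x\le-\tfrac18\gamma x.
\]
Therefore Lemma~\ref{lem:twopoint}(ii) gives
\begin{align}
G_0+|(2+2\gamma)r^3u_--\gamma r\tilde u_-|&\le r^4\bigl(f_2(1)-c(x^4-1)^2-\tfrac18\gamma x\zeta_+\bigr),\label{eq:c2}\\
-G_0+\e|u_+|&\le r^4\bigl(f_3(1)-c(x^4-1)^2-\tfrac18\gamma x\zeta_-\bigr).\label{eq:c3}
\end{align}

\smallskip
\emph{The first upper overhang.}
Let $h_1:=-\frac34+\e^4$ and $b:=\frac12+\frac\gamma4$. A unit vector with $H=h_1$ has $|w|=\e y$ with $y\ge1$, $\|v\|\le|w|$, and $\|u\|^4=1+\e^4-2|w|^4$. Applying Lemma~\ref{lem:twopoint}(i) to $u/\|u\|$ when $\|u\|\ge1/2$, and noting that $|w|\ge c$ otherwise, we get
\[
|u_-|+|\tilde u_-|\le C(g_-(u)^{1/2}+|w|^2),\qquad|u_+-\tilde u_+|\le C(g_-(u)+|w|^4).
\]
Since $\gamma r\ll\e\le|w|$, it follows that
\[
G_1+G_2+G_3\le|\e^3w-\e\tilde w|+o(1)(g_-(u)+|w|^4).
\]
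Now $G_0=b\|u\|^4-g_-(u)$ and $y^3-y\le(y^4-1)/2$, so
\[
G\le b+\e^4\bigl(\tfrac12-y^4+y^3-y+o(1)y^4\bigr)\le b-(\tfrac12-o(1))\e^4.
\]
On the other hand, the unit vector with $u_1=u_2>0$, $v=0$ and $w=\e/2$ gives the point
\[
\mu=-\tfrac34+\tfrac1{16}\e^4+i\bigl(b+(\tfrac{11}{32}+o(1))\e^4\bigr)\in\Omega.
\]
The line $\R\mu$ has slope $-\frac23+o(1)$, so its height over $h_1$ is $b-(\frac9{32}+o(1))\e^4$. Thus $\Omega$ has an upper overhang at $h_1$, and comparison with $\mu$ shows that $\sigma_1\le-\frac23+o(1)$.

\smallskip
\emph{The second upper overhang.}
Put $R:=(1+\gamma/4)r^4$ and $h_2:=-\frac34-(1+R)^{-1}$. Let $\xi_0:=((r,-r),(1,-1),0)$. Then $H(\xi_0)<h_2\|\xi_0\|^4$ and $G(\xi_0)=-\eta+r^4f_2(1)$, so
\[
\sigma:=G(\xi_0)/H(\xi_0)=(\tfrac47+o(1))\eta.
\]
We show that $G-\sigma H<0$ whenever $\xi\ne0$ and $H=h_2\|\xi\|^4$. Such a vector has $v\ne0$, and after normalising $\|v\|=1$ the constraint reads
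\begin{equation}\label{eq:level2}
\|u\|^4+(2+R)|w|^4=R.
\end{equation}
In particular, $|w|\le r$ and \eqref{eq:c2} applies. By Lemma~\ref{lem:twopoint}(i), replacing $\tilde v_-$ by $v_-$ in $G_2$ costs at most $Cr^4g_+(v)\le\frac12\eta g_+(v)$. The same lemma and \eqref{eq:scales} give
\begin{align*}
|G_1|&\le C(r^{13}+r^4|w|^3)x\zeta_+^{1/2}\le\tfrac18\gamma r^4x\zeta_++Cr^{22}/\gamma+o(\eta)|w|^4,\\
|G_3|&\le C\eta\nu|w|g_+(v)^{1/2}\le\tfrac12\eta g_+(v)+C\eta\nu^2|w|^2.
\end{align*}
Since $H-H(\xi_0)=\frac14|w|^4-\frac34r^4(x^4-1)$, we obtain
\begin{align*}
G-\sigma H&\le-cr^4(x^4-1)^2+C\eta r^4|x^4-1|-c\eta|w|^4+C\eta\nu^2|w|^2+Cr^{22}/\gamma\\
&\le-\tfrac c2\bigl(r^4(x^4-1)^2+\eta|w|^4\bigr)+C\bigl(\eta^2r^4+\eta\nu^4+r^{22}/\gamma\bigr).
\end{align*}
By \eqref{eq:level2}, either $x^4-1\ge\gamma/8$ or $|w|^4\ge\gamma r^4/24$. So the first bracket is at least $c\eta\gamma r^4$, while the second is $o(\eta\gamma r^4)$. Thus $\Omega$ has an upper overhang at $h_2$.

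If $H\le h_2\|\xi\|^4$ and $\|v\|=1$, then $\|u\|$ and $|w|$ are $O(r)$, so $G\le-\eta+o(\eta)$. Hence $\Omega_{h_2}$ lies in the open third quadrant, and $\sigma_2>0$.

\smallskip
\emph{The lower overhang.}
Choose $v'$ attaining $\psi(y_1)$, rotated so that $v'_+-\tilde v'_+\le0$, and now let $\xi_0:=((r,r),\nu v',1)$. Then
\[
-G(\xi_0)=r^4f_3(1)+\eta\nu^4\psi(y_1)+O(r^{12}),\qquad\sigma:=G(\xi_0)/H(\xi_0)=O(r^4).
\]
Put $k:=(1-\nu^4y_2^4)/(1+r^4+\nu^4y_2^4)$ and $h_3:=k-\frac34$. Since $y_1<y_2$, we have $H(\xi_0)>h_3\|\xi_0\|^4>0$. Let $\xi\ne0$ satisfy $H=h_3\|\xi\|^4$. Then $w\ne0$, and we normalise $w=1$. With $\|u\|=rx$ and $\|v\|=\nu y$, the constraint reads
\[
x^4-1=-(1+k^{-1})\frac{\nu^4}{r^4}(y^4-y_2^4).
\]
Thus $x^4\le1+o(\gamma)$, so \eqref{eq:c3} applies. Moreover, $\nu y=O(r)$ and $H-H(\xi_0)=O(\nu^4)(1+y^4)$. By Lemma~\ref{lem:twopoint}(i) and \eqref{eq:scales},
\begin{align*}
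|G_2|&\le Cr^4\bigl((\nu y)^3+\gamma\nu y\bigr)x\zeta_-^{1/2}\\
&\le\tfrac18\gamma r^4x\zeta_-+Cr^4\bigl((\nu y)^6/\gamma+\gamma(\nu y)^2\bigr)
\le\tfrac18\gamma r^4x\zeta_-+o(\eta\nu^4)(1+y^4).
\end{align*}
Also, $-G_1\le\e|u_+|+O(r^{12})$ with $r^{12}\ll\eta\nu^4$, and
\[
\eta(g_+(v)+\|v\|^4)-G_3\le\eta\nu^4\psi(y).
\]
Adding these estimates to \eqref{eq:c3}, we get
\[
\frac{\sigma H-G}{\eta\nu^4}\le-c\,\frac{\nu^4}{\eta r^4}(y^4-y_2^4)^2+\psi(y)-\psi(y_1)+o(1)(1+y^4).
\]
Here $\nu^4/(\eta r^4)\to\infty$ and $\psi(y)\le C(1+y^4)$. So the supremum of the right-hand side over $y\ge0$ tends to $\psi(y_2)-\psi(y_1)<0$. Thus $\Omega$ has a lower overhang at $h_3$. The set $\Omega_{h_3}$ contains the point $\frac14$, given by $\xi=(0,0,1)$, and shrinks to this point as $r\to0$. Hence $\sigma_3\le0$ and $\sigma_3\to0$.

For small $r$ we therefore have $\sigma_1<\sigma_3\le0<\sigma_2$, and $\Omega$ is pinned. This completes the proof of Proposition~\ref{prop:base}. \qed

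\begin{thebibliography}{9}

\bibitem{AH}
A.~Abdollahi and M.~T.~Heydari,
\emph{Spatial numerical range of operators on weighted Hardy spaces},
Int. J. Math. Math. Sci. (2011), Article ID 812680, 8 pp.

\bibitem{BD}
F.~F.~Bonsall and J.~Duncan,
\emph{Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras},
London Math. Soc. Lecture Note Series 2, Cambridge Univ. Press, London, 1971.

\bibitem{Borsuk}
K.~Borsuk,
\emph{Theory of Retracts},
Monografie Matematyczne 44, PWN, Warsaw, 1967.

\bibitem{Danskin}
J.~M.~Danskin,
\emph{The theory of max-min, with applications},
SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{FOR}
U.~Fixman, F.~Okoh, and G.~K.~R.~Rao,
\emph{The existence of a maximizing vector for the numerical range of a compact operator},
Proc. Amer. Math. Soc. \textbf{124} (1996), 1133--1138.

\bibitem{Mandal}
K.~Mandal, A.~Bhanja, S.~Bag, and K.~Paul,
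\emph{On the numerical range of operators on some special Banach spaces},
J. Convex Anal. \textbf{29} (2022), 371--380.

\bibitem{MT}
V.~M\"uller and Yu.~Tomilov,
\emph{Numerical and essential numerical ranges on $\ell_p$},
arXiv:2606.22693 (2026).

\end{thebibliography}
\end{document}
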